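\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathfrak{F}}

\title[The Abbes--Saito construction through lattices]
{The Abbes--Saito construction for formal connections:
a short proof of Teyssier's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Teyssier computed the Abbes--Saito invariant of a differential module over
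$\K((x))$, for any field $\K$ of characteristic zero, from its
Levelt--Turrittin decomposition. We give a short proof of his formula in full
generality. The nearby cycles are the reduction of a lattice. One flat base
change makes this lattice an iterated extension of lattices in connections of
rank one, and these can all be written down. No compatibility theorem or
vanishing theorem for nearby cycles is used.
\end{abstract}

\maketitle

\section*{Introduction}

To measure the wild ramification of an $\ell$-adic sheaf $\mathcal{F}$ on a
punctured trait, Abbes and Saito \cite{AS} dilate the diagonal to a rational
order $r$, take the nearby cycles of
$\mathcal{H}om(p_2^*\mathcal{F},p_1^*\mathcal{F})$, and apply the Fourier
transformation. Teyssier \cite{T1} carried this out for a differential module
$\M$ in characteristic zero. He proved that for $r>1$ the outcome is a sum of
Dirac modules, whose supports and multiplicities are read off from the
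exponential factors of $\M$ of degree at most $r-1$. This is
Theorem~\ref{main} below, and the purpose of this note is to simplify its
proof.

The proof in \cite{T1} is the only earlier one we know. It first passes to
$\mathbb{C}$ by Katz's algebraization theorem and the Lefschetz principle. It
then ramifies and completes, quoting for each step a compatibility theorem for
nearby cycles. The resulting summands are treated by a vanishing theorem from
\cite[Ch.~14]{Sab}, a formula for the nearby cycles of a tensor product with a
smooth connection, and an induction on the rank of the regular part. The sequel
\cite{T2} proves a qualitative statement in every dimension, under a bound on
the slopes, and refers to \cite{T1} for the formula.

Our starting point is that the Kashiwara--Malgrange filtration need not be
followed through these reductions. We use it only to write the nearby cycles as
$U/tU$ for \emph{some} lattice $U$ over the ring of logarithmic differential
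operators (Lemma~\ref{psi}). Lattices are preserved by flat base change, so one
tensor product performs the extension of scalars, the ramification and the
completion. They also pass to subquotients, which brings us to rank one. At
that point we no longer know which lattices we have. This does not matter,
because in each connection that occurs there is only one lattice up to a power
of the uniformizer (Lemma~\ref{rankone}). Besides elementary algebra, the proof
uses only the two things needed to state the theorem: the definition of nearby
cycles and the Levelt--Turrittin decomposition.

Several ingredients are borrowed. The substitution $v=uz$ of~\ref{devissage}
comes from \cite[\S4.3]{T1}. Studying nearby cycles through non-canonical
lattices is an old idea; see Ginsburg \cite{Gin}, Wu \cite{Wu} and, in the
present context, \cite[\S3.2]{T2}. Part (1) of Lemma~\ref{rankone} is the usual
reason for which exponential twists have no nearby cycles; compare
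\cite[Ch.~14]{Sab}, \cite[\S1.3]{Rou} and \cite[Example~1]{Wu}.
Lemma~\ref{dirac} is a Fourier-transformed form of Kashiwara's equivalence on a
line, and the splitting in its proof also appears in \cite[\S1.1]{T2}. All the
lemmas are proved here.

\section{Notation}

\subsection{}
Throughout, $\K$ is a field of characteristic zero with algebraic closure $\Kb$
and absolute Galois group $G_\K$. Finite extensions of $\K$ are taken inside
$\Kb$. All schemes are affine, and we identify a quasi-coherent sheaf with its
module of global sections.

\subsection{}
For an extension $\LL$ of $\K$, put $\D_\LL=\LL[y]\langle\partial_y\rangle$.
For $c\in\LL$, put
\[
\E^{cy}=\D_\LL/\D_\LL(\partial_y-c).
\]
This is $\LL[y]$ with $\partial_y$ acting as $d/dy+c$. The Fourier transform
$\F\G$ of a $\D_\K$-module $\G$ is the space $\G$, with the dual coordinate
$y^\vee$ acting as $\partial_y$ and $\partial_{y^\vee}$ acting as $-y$. A closed
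point $P$ of the dual line is a $G_\K$-orbit in $\Kb$. We write $\K(P)$ for its
residue field and $\mu_P$ for its minimal polynomial. The Dirac module
$\delta_P$ has one generator and the one relation $\mu_P(y^\vee)$, so
\[
\delta_P=\F\bigl(\D_\K/\D_\K\,\mu_P(\partial_y)\bigr).
\]

\section{The construction of Abbes and Saito}

\subsection{Geometric prologue}\label{prologue}
We recall the construction in the coordinates of \cite[\S2.2]{T1}. Fix integers
$k>n\geq1$ and put $r=k/n$. Let
$\gamma_n\colon\Spec\K[[t]]\to\Spec\K[[x]]$ be given by $x\mapsto t^n$. The
dilatation of $\Spec\K[[x,t]]$ to order $k$ along the graph of $\gamma_n$ is
the spectrum of the noetherian ring
\[
A=\K[[x,t]][y]/(x-t^n-t^ky).
\]
Let $\pi$ be its projection to $\Spec\K[[t]]$. We use $(t,y)$ as coordinates,
so that $\partial_t$ and $\partial_y$ act on series in $x$ by the chain rule.
Since $x\in tA$, we have $A/t^jA=\K[t,y]/(t^j)$ for all $j\geq 1$. Hence the
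$t$-adic completion of $A$ is $\K[y][[t]]$, and the special fibre of $\pi$ is
the line $T_r=\Spec\K[y]$. The coordinate $y$ is the one written $dx/x^r$
in~\cite{T1}.

Let $\M$ be a differential module over $\K((x))$. Let $p_1^+\M$ and
$p_2^+\gamma_n^+\M$ be its pull-backs along the two maps $\K[[x]]\to A[1/t]$
given by $x\mapsto x$ and $x\mapsto t^n$. The second is free of finite rank
over $A[1/t]$. We regard
\[
H_{n,k}(\M)=\Hom_{A[1/t]}(p_2^+\gamma_n^+\M,\;p_1^+\M)
\]
as a module over $A\langle\partial_t,\partial_y\rangle$. Its nearby cycles
$\psi_\pi H_{n,k}(\M)$, whose definition is recalled in~\ref{nearby}, form a
$\D_\K$-module.

\subsection{Statement of the theorem}
Fix a compatible system of roots of $x$. By the Levelt--Turrittin theorem
(\cite{Lev}, \cite[Ch.~3]{PS}), there are a finite extension $\LL$ of $\K$ and
an integer $N\geq1$ such that, with $v=x^{1/N}$,
\begin{equation}\label{LT}
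\LL((v))\otimes_{\K((x))}\M\simeq
\bigoplus_{\omega\in v^{-1}\LL[v^{-1}]}
\Bigl(\LL((v))^{n_\omega},\ d+d\omega+C_\omega\frac{dv}{v}\Bigr),
\end{equation}
where the $C_\omega$ are matrices with entries in $\LL$. One may replace $\LL$
by a finite extension and $N$ by a multiple. The integers $n_\omega$ depend only
on $\M$. In particular they are invariant under the action of $G_\K$ on the
coefficients of $\omega$.

Let $\deg\omega\in\mathbb{Q}_{\geq0}$ be the degree of $\omega$ in $1/x$, with
$\deg0=0$, and let $\K(\omega)$ be the field generated by its coefficients. Put
\[
c(\omega)=(1-r)\cdot\bigl(\text{coefficient of }x^{1-r}\text{ in }\omega\bigr),
\]
and let $[\omega]$ be the closed point of the dual line $T_r^\vee$ defined by
$c(\omega)$. Finally, let $\Omega_{r-1}(\M)$, resp.\ $\Omega_{<r-1}(\M)$, be
the set of $G_\K$-orbits of those $\omega$ with $n_\omega\neq0$ and
$\deg\omega=r-1$, resp.\ $\deg\omega<r-1$.

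\begin{theorem}[Teyssier]\label{main}
For $r=k/n>1$ there is an isomorphism
\[
\F\psi_\pi H_{n,k}(\M)\simeq
\delta_0^{\,n^2_{<r-1}(\M)}\oplus
\bigoplus_{\omega\in\Omega_{r-1}(\M)}
\delta_{[\omega]}^{\,[\K(\omega):\K([\omega])]\,n_\omega^2},
\]
where
$n^2_{<r-1}(\M)=\sum_{\omega\in\Omega_{<r-1}(\M)}[\K(\omega):\K]\,n_\omega^2$.
In particular, pairs $(n,k)$ with the same ratio $r$ give isomorphic modules
$\psi_\pi H_{n,k}(\M)$.
\end{theorem}

\section{Some lemmas on nearby cycles and lattices}

\subsection{Generalities}\label{nearby}
Let $\LL$ be a finite extension of $\K$ and put $B=\LL[y][[u]]$. An element of
$B$ is a unit exactly when its reduction modulo $u$ is a non-zero constant. Let
$(R,\tau)$ stand for $(A,t)$ or $(B,u)$, and let
\[
\mathcal{V}_R=R\langle\tau\partial_\tau,\partial_y\rangle
\]
be the ring of logarithmic differential operators. It is noetherian, since its
graded ring for the order filtration is a commutative $R$-algebra with two
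generators.

\begin{definition}
A $\mathcal{V}_R$-module $E$ is \emph{localized} if $\tau$ acts bijectively on
it. A \emph{lattice} in such a module is a finitely generated
$\mathcal{V}_R$-submodule $W$ with $W[1/\tau]=E$.
\end{definition}

A lattice need not be finitely generated over $R$. As $\partial_y$ commutes
with $\tau$, the quotient $W/\tau W$ is a module over $\D_\K$ if $R=A$, and
over $\D_\LL$ if $R=B$.

The module $H=H_{n,k}(\M)$ is localized. By definition (\cite{MM},
\cite[\S3.1]{T1}), $\psi_\pi H=V_{-1}/V_{-2}$, where
$(V_j)_{j\in\mathbb{Z}}$ is the Kashiwara--Malgrange filtration of
$H$.\footnote{Over $\mathbb{C}$ one also writes
$\psi_\pi H=\bigoplus_{-1\leq a<0}\mathrm{gr}^V_aH$, for a filtration with
complex indices. This is the decomposition of the quotient above into
generalized eigenspaces of $t\partial_t$.}
We need only the following part of the definition of this filtration. It is
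increasing and exhaustive, and each $V_j$ is a finitely generated
$\mathcal{V}_A$-module. One has $\partial_tV_j\subset V_{j+1}$ and
$tV_j\subset V_{j-1}$, the latter being an equality for $j\ll0$. Finally,
\[
\beta(t\partial_t+j)V_j\subset V_{j-1}\qquad(j\in\mathbb{Z})
\]
for a polynomial $\beta$ with constant coefficients and no integer root
$\leq-2$. The next lemma is standard.

\begin{lemma}\label{psi}
There is a lattice $U$ in $H$ such that $\psi_\pi H=U/tU$.
\end{lemma}

\begin{proof}
Take $U=V_{-1}$. It is a lattice because $t^{j+1}V_j\subset U$ for $j\geq0$.
For $j\leq-2$ we have $\beta(j)\neq0$, and so
\[
V_j\subset t\partial_tV_j+V_{j-1}\subset tV_{j+1}+V_{j-1}.
\]
Thus $V_{j-1}=tV_j$ implies $V_j=tV_{j+1}$. Ascending induction from $j\ll0$
gives $V_{-2}=tU$.
\end{proof}

\begin{lemma}\label{exact}
Let $0\to E'\to E\to E''\to0$ be an exact sequence of localized
$\mathcal{V}_B$-modules and let $W$ be a lattice in $E$. Then $W'=W\cap E'$ and
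the image $W''$ of $W$ are lattices in $E'$ and $E''$, and the sequence
\[
0\to W'/uW'\to W/uW\to W''/uW''\to0
\]
is exact.
\end{lemma}

\begin{proof}
The first assertion holds because $\mathcal{V}_B$ is noetherian and inverting
$u$ is exact. The second follows from the snake lemma, as $u$ is injective
on~$W''$.
\end{proof}

\subsection{Lattices in rank one}

\begin{lemma}\label{rankone}
Let $E=B[1/u]\,e$ be an integrable connection, free of rank one, with
$\partial_ye=ae$ and $u\partial_ue=be$. Let $W$ be any lattice in $E$.
\begin{enumerate}
\item If $a$ or $b$ lies in $u^{-p}B^\times$ for some $p>0$, then $W=E$. Hence
$W/uW=0$.
\item If $a,b\in B$ and $a\equiv c\pmod u$ with $c\in\LL$, then $W=u^sBe$ for
some $s\in\mathbb{Z}$. Hence $W/uW\simeq\E^{cy}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lattice contains some $u^se$. It then contains
$\partial_y(u^se)=au^se$ and $(u\partial_u-s)(u^se)=bu^se$, hence $u^{s-p}e$.
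Iterating gives $W=E$.

(2) Each $u^sBe$ is stable under $\mathcal{V}_B$. Since $W$ is finitely
generated and non-zero, there is a largest $s$ with $W\subset u^sBe$. Then $W$
contains an element $u^sge$ with $g\in B\setminus uB$. Let $d$ be the degree of
the polynomial $g\bmod u\in\LL[y]$. Then $\partial_y^dg$ is a unit of $B$, and
\[
u^s(\partial_y^dg)\,e=(\partial_y-a)^d(u^sge)\in W.
\]
So $W=u^sBe$.
\end{proof}

\subsection{Extensions of exponential modules}

\begin{lemma}\label{dirac}
Let $\G$ be a $\D_\K$-module. Suppose that $\Kb\otimes_\K\G$ is a finite
iterated extension of modules $\E^{cy}$, in which $\E^{cy}$ occurs $\nu_c$
times. Then $\F\G\simeq\bigoplus_P\delta_P^{\nu_P}$, where $\nu_P=\nu_c$ for
any $c$ in the orbit $P$.
\end{lemma}

\begin{proof}
On $\E^{c'y}=\Kb[y]$, the operator $\partial_y-c$ acts as $d/dy+c'-c$. It is
surjective, and bijective if $c\neq c'$. Its cokernel is
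$\mathrm{Ext}^1(\E^{cy},\E^{c'y})$, so
$\Kb\otimes\G\simeq\bigoplus_c(\E^{cy})^{\nu_c}$.

Choose a squarefree polynomial $\mu$ over $\K$ vanishing at every $c$ that
occurs, and let $F\subset\G$ be the kernel of $\mu(\partial_y)$. On each summand
$\E^{cy}$, the kernel of $\mu(\partial_y)$ consists of the constants. The map
\[
\D_\K\otimes_{\K[\partial_y]}F=\K[y]\otimes_\K F\longrightarrow\G
\]
is therefore bijective over $\Kb$, hence bijective. Moreover $\partial_y$ is
diagonalizable on $\Kb\otimes F$, the eigenvalue $c$ having multiplicity
$\nu_c$. Thus
$F\simeq\bigoplus_P\bigl(\K[\partial_y]/(\mu_P(\partial_y))\bigr)^{\nu_P}$, and
it remains to apply~$\F$.
\end{proof}

\section{Proof of the theorem}

\subsection{Base change}
Choose $\LL$ and $N$ in \eqref{LT} so that $N=mn$ for an integer $m$ and the
$C_\omega$ have their eigenvalues in $\LL$. Map $A$ to $B=\LL[y][[u]]$ by
completing and setting $t=u^m$. The ring $B$ is finite free over the completion
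$\K[y][[t]]$, hence flat over $A$. Its derivations $\partial_y$ and
$u\partial_u$ extend $\partial_y$ and $m\,t\partial_t$. By the Leibniz rule,
$B\otimes_A-$ therefore takes $\mathcal{V}_A$-modules to
$\mathcal{V}_B$-modules, and it preserves finite generation.

Let $U\subset H$ be given by Lemma~\ref{psi}. By flatness, $W=B\otimes_AU$ is a
lattice in $H_B=B\otimes_AH$. Since $B/uB=\LL\otimes_\K A/tA$, we have an
isomorphism of $\D_\LL$-modules
\begin{equation}\label{reduction}
W/uW\simeq\LL\otimes_\K U/tU=\LL\otimes_\K\psi_\pi H.
\end{equation}

\subsection{Reduction to rank one}\label{devissage}
Put the $C_\omega$ in triangular form. Then $\LL((v))\otimes\M$ is an iterated
extension of connections
\[
\Bigl(\LL((v)),\ d+\lambda_i(v)\frac{dv}{v}\Bigr),\qquad
\lambda_i(v)=v\frac{d\omega_i}{dv}+\alpha_i,\quad\alpha_i\in\LL,
\]
where each $\omega$ occurs $n_\omega$ times among the $\omega_i$. Put
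\[
q=N(r-1)=m(k-n)\geq1,\qquad z=(1+yu^q)^{1/N}\in1+u^qB.
\]
In $B$ we have $x=(uz)^N$ and $t^n=u^N$. So the two maps
$\K[[x]]\to B[1/u]$ coming from~\ref{prologue} extend to $\LL((v))$, by
$v\mapsto uz$ and $v\mapsto u$. It follows that $H_B$ is an iterated extension
of free rank one connections $E_{ij}$ over $B[1/u]$, one for each pair $(i,j)$,
with connection forms
\[
\lambda_i(uz)\Bigl(\frac{du}{u}+\frac{dz}{z}\Bigr)-\lambda_j(u)\frac{du}{u}
=a\,dy+b\,\frac{du}{u}.
\]
From $dz/z=u^q(dy+qy\,du/u)/(Nz^N)$ we get
\begin{equation}\label{ab}
a=\frac{u^q\lambda_i(uz)}{Nz^N},\qquad b=\lambda_i(uz)-\lambda_j(u)+qya.
\end{equation}
By Lemma~\ref{exact}, $W/uW$ is an iterated extension of the modules
$W_{ij}/uW_{ij}$, for certain lattices $W_{ij}$ in the $E_{ij}$.

\subsection{The case of rank one}
Suppose first that $\deg\omega_i>r-1$. Then $\lambda_i$ has a pole of order
$p>q$, so $a\in u^{q-p}B^\times$. By Lemma~\ref{rankone}(1),
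$W_{ij}/uW_{ij}=0$.

Suppose now that $\deg\omega_i\leq r-1$. Then $\lambda_i$ is a polynomial in
$1/v$ of degree at most $q$, and its coefficient of $v^{-q}$ is
$Nc(\omega_i)$. Since $z\in1+u^qB$, we have
$\lambda_i(uz)-\lambda_i(u)\in B$. So \eqref{ab} gives
\[
a\in c(\omega_i)+uB,\qquad b\in\lambda_i(u)-\lambda_j(u)+B.
\]
If $\omega_i\neq\omega_j$, then $\lambda_i-\lambda_j$ has a pole of some order
$p>0$. In that case $b\in u^{-p}B^\times$, and again $W_{ij}/uW_{ij}=0$. If
$\omega_i=\omega_j$, then $b\in B$, and Lemma~\ref{rankone}(2) gives
$W_{ij}/uW_{ij}\simeq\E^{c(\omega_i)y}$.

\subsection{Counting multiplicities}
By \eqref{reduction} and the preceding computation, Lemma~\ref{dirac} applies
to $\G=\psi_\pi H$, with
\[
\nu_c=\sum_{\deg\omega\leq r-1,\ c(\omega)=c}n_\omega^2.
\]
We group the terms into $G_\K$-orbits. The orbit of $\omega$ has
$[\K(\omega):\K]$ elements. For $c=0$ the sum runs over all $\omega$ of degree
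$<r-1$, so $\nu_0=n^2_{<r-1}(\M)$. For $c\neq0$ only polynomials of degree
$r-1$ occur. The orbit of such an $\omega$ maps equivariantly onto the orbit
$[\omega]$, with fibres of cardinality $[\K(\omega):\K([\omega])]$. It thus
contributes $[\K(\omega):\K([\omega])]\,n_\omega^2$ to $\nu_c$ if
$c\in[\omega]$, and nothing otherwise.

This is the formula of Theorem~\ref{main}. Its right-hand side depends only on
$\M$ and $r$, and $\F$ is an equivalence of categories, which gives the last
assertion.\qed

\begin{thebibliography}{Rou07}

\bibitem[AS09]{AS}
A.~Abbes and T.~Saito, \emph{Analyse micro-locale $\ell$-adique en
caract\'eristique $p>0$: le cas d'un trait}, Publ. Res. Inst. Math. Sci.
\textbf{45} (2009), 25--74.

\bibitem[Gin86]{Gin}
V.~Ginsburg, \emph{Characteristic varieties and vanishing cycles}, Invent.
Math. \textbf{84} (1986), 327--402.

\bibitem[Lev75]{Lev}
A.~H.~M. Levelt, \emph{Jordan decomposition for a class of singular
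differential operators}, Ark. Mat. \textbf{13} (1975), 1--27.

\bibitem[MM04]{MM}
Ph.~Maisonobe and Z.~Mebkhout, \emph{Le th\'eor\`eme de comparaison pour les
cycles \'evanescents}, in \'El\'ements de la th\'eorie des syst\`emes
diff\'erentiels g\'eom\'etriques, S\'emin. Congr. \textbf{8}, Soc. Math.
France, 2004.

\bibitem[PS03]{PS}
M.~van der Put and M.~F. Singer, \emph{Galois theory of linear differential
equations}, Grundlehren Math. Wiss. \textbf{328}, Springer, 2003.

\bibitem[Rou06]{Rou}
C.~Roucairol, \emph{Formal structure of direct image of holonomic
$\mathcal{D}$-modules of exponential type}, arXiv:math/0604134.

\bibitem[Sab13]{Sab}
C.~Sabbah, \emph{Introduction to Stokes structures}, Lecture Notes in Math.
\textbf{2060}, Springer, 2013.

\bibitem[Tey14a]{T1}
J.-B. Teyssier, \emph{La construction d'Abbes et Saito pour les connexions
m\'eromorphes: aspect formel en dimension~1}, Publ. Res. Inst. Math. Sci.
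\textbf{50} (2014), 457--476. Section numbers refer to arXiv:1210.3189.

\bibitem[Tey14b]{T2}
J.-B. Teyssier, \emph{Un th\'eor\`eme de lin\'earit\'e de la construction
d'Abbes et Saito pour les connexions m\'eromorphes}, arXiv:1404.0639.

\bibitem[Wu20]{Wu}
L.~Wu, \emph{Characteristic cycles associated to holonomic
$\mathcal{D}$-modules}, arXiv:2011.14527.

\end{thebibliography}

\end{document}
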